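\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\II}{\mathrm{i}}
\newcommand{\p}{\partial}
\newcommand{\ud}{\mathrm{d}}
\DeclareMathOperator{\RRe}{Re}

\begin{document}
\title[An elementary construction of $\Z_2$-harmonic functions]
{An elementary construction of non-degenerate $\Z_2$-harmonic functions on $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dashen Yan proved that every codimension-$2$ ellipsoid in $\R^n$, $n\geq 3$, is the
branching set of a non-degenerate $\Z_2$-harmonic function asymptotic to an explicit
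harmonic quadric. We give a short proof that uses only calculus. The function is written
as a single integral, a variant of Dirichlet's formula for the potential of an ellipsoid.
Its harmonicity, its expansion along the branching set and its behavior at infinity are
all read off from this integral.
\end{abstract}

\maketitle

\section{Introduction}\label{S_1}

Let $\Sigma$ be a co-oriented submanifold of codimension $2$ in a Riemannian manifold $M$.
Suppose we are given a double cover of $M\setminus\Sigma$ whose sheets are exchanged along
every small loop linking $\Sigma$. Functions on the cover that are odd under the exchange
of sheets are the same as sections of a flat real line bundle with monodromy $-1$ around
$\Sigma$. Such a function $f$ is a \textbf{$\Z_2$-harmonic function} with branching set
$\Sigma$ if $\Delta f=0$ and $|f|,|\nabla f|\in L^2_{loc}(M)$.

These functions and their differentials arise as limits in gauge theory \cite{Taubes},
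and as linear models in $G_2$ geometry and special Lagrangian geometry
\cite{DonAdiabatic,He}. The geometric applications require a condition along $\Sigma$.
Let $\zeta$ be the complex normal coordinate given by the exponential map. Following
Donaldson \cite{DonDeform}, we call $f$ \textbf{non-degenerate} if
\begin{equation*}
  f=\RRe(B\zeta^{3/2})+O(|\zeta|^{5/2})
\end{equation*}
with a coefficient $B$ that has no zeros on $\Sigma$. In general $B$ is a section of a
power of the normal bundle; for us it will be an ordinary function.

On $\R^n$, examples with compact branching set were found by Donaldson \cite{DonTwistor}
for $n=3$, using twistor theory, and by Yan \cite{Yan} for all $n\geq3$. Yan used them in
a gluing construction \cite{YanGluing}. Zhou \cite{Zhou} completed their parametrization
by quadrics, and Li, Mashayekhi and Zhang \cite{LMZ} characterized them by their behavior
along $\Sigma$ and at infinity. The purpose of this paper is to give a simpler proof of
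the existence theorem. Sums and products with no indicated range run over
$1\leq i\leq n-1$.

\begin{theorem}[Yan {\cite[Theorem 1.1]{Yan}}]\label{Thm_Main}
Let $n\geq3$ and $h_1,\dots,h_{n-1}>0$. Put $H=\prod h_i$ and $S(y)=\prod(y+h_i^2)$.
The ellipsoid
\begin{equation*}
  E=\Big\{x\in\R^n:\ \sum\frac{x_i^2}{h_i^2}=1,\ x_n=0\Big\}
\end{equation*}
is the branching set of a non-degenerate $\Z_2$-harmonic function $f$ on $\R^n$. Outside
a compact set, $f$ has a single-valued branch satisfying
\begin{equation*}
  f=a_0-\sum_{j=1}^{n}a_jx_j^2+O(|x|^{2-n}),
\end{equation*}
where
\begin{gather*}
  a_0=\frac H2\int_0^\infty\frac{\ud u}{\sqrt{S(u^2)}},\qquad
  a_n=-\frac H2\int_0^\infty\frac{S'(u^2)\,\ud u}{S(u^2)^{3/2}},\\
  a_i=\frac H2\int_0^\infty\frac{\ud u}{(u^2+h_i^2)\sqrt{S(u^2)}},
  \qquad 1\leq i\leq n-1.
\end{gather*}
\end{theorem}

We know of two earlier approaches in general dimension. The proof in \cite{Yan} separates
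variables in a full system of ellipsoidal coordinates. It combines $n$ separated solutions
so that their $\zeta^{1/2}$ terms cancel, extracts the $a_j$ by identities for symmetric
polynomials, and then extends the result to the case where some $h_i$ coincide. The other
approach, sketched in \cite[Appendix B]{YanGluing} (see also \cite[Section 6]{Yan} and
\cite[Section 2.1]{LMZ}), obtains $\ud f$ as a rescaled limit of Lawlor's special
Lagrangian necks \cite{Lawlor}. We need neither separation of variables nor a limit, and
we treat all $h_i$ at once. We simply verify the following formula.

\begin{prop}\label{Prop_Main}
Let $\rho(u)=H/\sqrt{S(u^2)}$. For $x\notin E$ the equations
\begin{equation}\label{Eqn_Cover}
  st=x_n,\qquad t^2+\sum\frac{x_i^2}{h_i^2+s^2}=1
\end{equation}
have exactly two real solutions $\pm(s,t)$, and
\begin{equation}\label{Eqn_f}
  f=\frac12\,st^2\rho(s)
   +\frac12\int_0^s\Big(1-\sum\frac{x_i^2-x_n^2}{h_i^2+u^2}\Big)\rho(u)\,\ud u
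\end{equation}
has all the properties stated in Theorem \ref{Thm_Main}.
\end{prop}

\begin{remark}\label{Rmk_Credit}
The ingredients are classical. Formula \eqref{Eqn_f} comes from Dirichlet's integral for
the Newtonian potential of an ellipsoid, with one axis collapsed, and our computation of
$\Delta f$ follows his way of verifying that integral \cite{Dirichlet,Kellogg}. For $n=3$
the collapsed integral is the potential in Hertz's theory of contact \cite{Hertz}. Eberle
and Yu \cite{EY} also collapse ellipsoids, by a compactness argument, to solve a closely
related thin obstacle problem. The variables $s,t$ occur in \cite[Section 6]{Yan}. Our
contribution is to put the integral in the form \eqref{Eqn_f}, which is visibly smooth and
odd on the double cover, and to deduce the whole theorem from it.
\end{remark}

The proof occupies Sections \ref{S_2}--\ref{S_4} and relies on none of the works cited.
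Section \ref{S_5} compares the formula with the earlier constructions.

\section{Confocal ellipsoids and the branched cover}\label{S_2}

Write
\begin{equation*}
  q(x,u)=\sum\frac{x_i^2}{h_i^2+u^2},\qquad
  Q(x,u)=q(x,u)+\frac{x_n^2}{u^2}\quad(u\neq0).
\end{equation*}
The hypersurfaces $Q(\cdot,u)=1$ are confocal ellipsoids. As $u\to0$ they flatten onto the
disc $D=\{x_n=0,\ q(x,0)\leq1\}$, whose rim is $E$.

\begin{lemma}\label{Lemma_Cover}
For $x\notin E$, the system \eqref{Eqn_Cover} has exactly two solutions
$\pm(s,t)\neq(0,0)$, and locally they are smooth functions of $x$. We have $s\neq0$ if and
only if $x\notin D$, and in that case $Q(x,s)=1$. Moreover,
\begin{equation}\label{Eqn_Size}
  0\leq|x|^2-s^2\leq\max h_i^2 .
\end{equation}
\end{lemma}

\begin{proof}
Solutions with $s=0$ exist exactly when $x\in D$. They are given by
$t=\pm\sqrt{1-q(x,0)}$, which is nonzero off $E$. Solutions with $s\neq0$ are given by
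$Q(x,s)=1$ and $t=x_n/s$. If $x\in D$ there are none, since $Q(x,u)<1$ for all $u\neq 0$.
If $x\notin D$, then $Q(x,\cdot)$ decreases strictly on $(0,\infty)$ from a limit in
$(1,\infty]$ to $0$, so there is exactly one solution with $s>0$.

The Jacobian determinant of \eqref{Eqn_Cover} with respect to $(s,t)$ is
\begin{equation*}
  2t^2+2s^2\sum\frac{x_i^2}{(h_i^2+s^2)^2}.
\end{equation*}
It is positive, because $t=0$ forces $s\neq0$ and $q(x,s)=1$. Smoothness now follows from
the implicit function theorem. Finally, multiplying the second equation of
\eqref{Eqn_Cover} by $s^2$ gives $|x|^2-s^2=\sum h_i^2x_i^2/(h_i^2+s^2)$, and
\eqref{Eqn_Size} follows from $q(x,s)\leq1$.
\end{proof}

Thus the solutions $(x,s,t)$ of \eqref{Eqn_Cover} with $x\notin E$ form a smooth double
cover of $\R^n\setminus E$. To describe it near $E$, define for $p\in E$
\begin{equation*}
  \kappa=\Big(\sum\frac{p_i^2}{h_i^4}\Big)^{1/2}>0,\qquad
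  \nu=\frac1\kappa\Big(\frac{p_1}{h_1^2},\dots,\frac{p_{n-1}}{h_{n-1}^2},0\Big).
\end{equation*}
The vectors $\nu,e_n$ form an orthonormal frame of the normal bundle of $E$. Points near
$E$ have the form $x=p+r\nu+x_ne_n$, and the normal coordinate is $\zeta=r+\II x_n$. All
estimates below are uniform in $p$.

\begin{prop}\label{Prop_Local}
Near $E$ we have $s^2+t^2=O(|\zeta|)$ and
\begin{equation}\label{Eqn_q}
  1-q(x,u)=t^2-\kappa^2(s^2-u^2)+O(|\zeta|^2)\qquad\text{for }|u|\leq|s|.
\end{equation}
Moreover, $\zeta$ has a continuous square root on the cover, which satisfies
\begin{equation}\label{Eqn_Root}
  \kappa s+\II t=\sqrt{2\kappa}\;\zeta^{1/2}\big(1+O(|\zeta|)\big).
\end{equation}
In particular, the sheets are exchanged along every small loop linking $E$.
\end{prop}

\begin{proof}
Since $q(x,s)=1-t^2$, we have the exact identity
\begin{equation}\label{Eqn_m}
  1-q(x,u)=t^2-(s^2-u^2)\,m(u),\qquad
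  m(u)=\sum\frac{x_i^2}{(h_i^2+u^2)(h_i^2+s^2)}.
\end{equation}
Take $u=0$ and use $q(x,0)=1+2\kappa r+O(r^2)$ to get
\begin{equation}\label{Eqn_r}
  m(0)s^2-t^2=2\kappa r+O(r^2),\qquad st=x_n .
\end{equation}
Near $E$, $s$ is bounded by \eqref{Eqn_Size}, so $m(0)$ lies between two positive
constants. By \eqref{Eqn_r}, the real and imaginary parts of $(\sqrt{m(0)}\,s+\II t)^2$
are $O(|\zeta|)$. Hence $s^2+t^2=O(|\zeta|)$.

It follows that $m(u)=\kappa^2+O(|\zeta|)$ for $|u|\leq|s|$. This turns \eqref{Eqn_m} into
\eqref{Eqn_q}, and \eqref{Eqn_r} into
\begin{equation*}
  (\kappa s+\II t)^2=2\kappa\zeta\,(1+\epsilon),\qquad\epsilon=O(|\zeta|).
\end{equation*}
Here $\epsilon$ is a continuous single-valued function of $x\notin E$. Dividing
$\kappa s+\II t$ by the principal square root of $2\kappa(1+\epsilon)$ gives the required
$\zeta^{1/2}$.
\end{proof}

\section{Construction}\label{S_3}

The function $\rho(u)=\prod(1+u^2/h_i^2)^{-1/2}$ is smooth, positive and even, and
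\begin{equation}\label{Eqn_rho}
  \rho(0)=1,\qquad \rho'(u)=-u\rho(u)\sum\frac1{h_i^2+u^2}.
\end{equation}
So \eqref{Eqn_f} defines a smooth function $f$ on the cover, and it is odd under
$(s,t)\mapsto(-s,-t)$.

\subsection{Harmonicity}
For $u\neq0$, consider the quadratic polynomial in $x$
\begin{equation}\label{Eqn_Phi}
  \Phi(x,u)=\frac{x_n^2\rho(u)}{2u}
   +\frac12\int_0^u\Big(1-\sum\frac{x_i^2-x_n^2}{h_i^2+v^2}\Big)\rho(v)\,\ud v .
\end{equation}
Wherever $s\neq0$ we have $st^2=x_n^2/s$, and so $f=\Phi(x,s)$. The integrand is harmonic
in $x$. Together with \eqref{Eqn_rho}, this gives the two identities on which the
construction rests:
\begin{equation}\label{Eqn_Key}
  \Delta_x\Phi=\frac{\rho(u)}{u},\qquad \p_u\Phi=\frac{\rho(u)}{2}\,(1-Q).
\end{equation}
The second one says that $f(x)$ is a critical value of $\Phi(x,\cdot)$.

\begin{prop}\label{Prop_Harmonic}
The function $f$ is harmonic away from $E$.
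\end{prop}

\begin{proof}
By continuity it suffices to consider points with $x_n\neq0$, where $s\neq0$. We evaluate
all partial derivatives of $\Phi$ and $Q$ at $(x,s(x))$. Since $\p_u\Phi=0$ there,
$\nabla f=\nabla_x\Phi$. Taking the divergence and using \eqref{Eqn_Key},
\begin{equation*}
  \Delta f=\Delta_x\Phi+\nabla_x\p_u\Phi\cdot\nabla s
  =\rho(s)\Big(\frac1s-\frac12\nabla_xQ\cdot\nabla s\Big).
\end{equation*}
Differentiating $Q(x,s(x))=1$ gives $\nabla_xQ=-\p_uQ\,\nabla s$. On the other hand,
\begin{equation*}
  |\nabla_xQ|^2=4\Big(\sum\frac{x_i^2}{(h_i^2+s^2)^2}+\frac{x_n^2}{s^4}\Big)
  =-\frac2s\,\p_uQ\neq0 .
\end{equation*}
Hence $\nabla_xQ\cdot\nabla s=2/s$, and $\Delta f=0$.
\end{proof}

Put $\beta_i(s)=\int_0^s\rho(u)(h_i^2+u^2)^{-1}\ud u$. The equality
$\nabla f=\nabla_x\Phi$ reads
\begin{equation}\label{Eqn_Grad}
  \p_if=-x_i\beta_i(s)\quad(i<n),\qquad
  \p_nf=t\Big(\rho(s)+s\sum\beta_i(s)\Big),
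\end{equation}
and by continuity it holds on the whole cover. Now $|s|\leq|x|$ and $|t|\leq1$, so
\eqref{Eqn_f} and \eqref{Eqn_Grad} show that $|f|$ and $|\nabla f|$ are bounded on bounded
sets. Thus $f$ is a $\Z_2$-harmonic function with branching set $E$.

\subsection{Non-degeneracy}

\begin{prop}\label{Prop_Nondeg}
Near $E$,
\begin{equation*}
  f=-\frac{2\sqrt{2\kappa}}{3}\RRe(\zeta^{3/2})+O(|\zeta|^{5/2}).
\end{equation*}
Since $\kappa>0$ on $E$, the function $f$ is non-degenerate.
\end{prop}

\begin{proof}
By Proposition \ref{Prop_Local}, $s$ and $t$ are $O(|\zeta|^{1/2})$, so
$\rho(u)=1+O(|\zeta|)$ for $|u|\leq|s|$. Also $x_n^2\leq|\zeta|^2$. Substituting
\eqref{Eqn_q} into \eqref{Eqn_f}, we find
\begin{align*}
  f&=\frac12st^2+\frac12\int_0^s\big(t^2-\kappa^2(s^2-u^2)\big)\ud u+O(|\zeta|^{5/2})\\
   &=st^2-\frac{\kappa^2s^3}{3}+O(|\zeta|^{5/2})
    =-\frac1{3\kappa}\RRe\big((\kappa s+\II t)^3\big)+O(|\zeta|^{5/2}).
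\end{align*}
Now apply \eqref{Eqn_Root}.
\end{proof}

\section{Asymptotic behavior at infinity}\label{S_4}

By Lemma \ref{Lemma_Cover}, the condition $s>0$ selects a single-valued branch of $f$ on
$\R^n\setminus D$.

\begin{prop}\label{Prop_Asym}
On this branch, with the constants $a_j$ of Theorem \ref{Thm_Main},
\begin{equation*}
  0\leq a_0-\sum_{j=1}^na_jx_j^2-f\leq\frac{H}{2(n-2)}\,s^{2-n}.
\end{equation*}
\end{prop}

\begin{proof}
We have $\rho(u)\leq Hu^{1-n}$ for $u>0$, and $n\geq3$. So we may let $u\to\infty$ in
\eqref{Eqn_Phi}:
\begin{equation*}
  \Phi(x,\infty)=a_0-\sum a_i(x_i^2-x_n^2)=a_0-\sum_{j=1}^na_jx_j^2 .
\end{equation*}
The last step uses $a_n=-\sum a_i$, which holds because
$S'(y)/S(y)=\sum(y+h_i^2)^{-1}$. By \eqref{Eqn_Key},
\begin{equation}\label{Eqn_Tail}
  \Phi(x,\infty)-f=\frac12\int_s^\infty\big(1-Q(x,u)\big)\rho(u)\,\ud u .
\end{equation}
For $u\geq s$ we have $0\leq Q(x,u)\leq Q(x,s)=1$. The integrand therefore lies between
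$0$ and $Hu^{1-n}$, and the estimate follows.
\end{proof}

By \eqref{Eqn_Size}, $s^{2-n}=O(|x|^{2-n})$ as $|x|\to\infty$. This completes the proof of
Proposition \ref{Prop_Main}, and hence of Theorem \ref{Thm_Main}. \qed

\begin{example}
For $n=3$ and $h_1=h_2=1$ we have $\rho(u)=1/(1+u^2)$, and \eqref{Eqn_f} becomes
\begin{equation*}
  f=\tfrac14\big(2-x_1^2-x_2^2+2x_3^2\big)\arctan s+\tfrac14s(3t^2-1).
\end{equation*}
\end{example}

\section{Relation to earlier constructions}\label{S_5}

\subsection{Dirichlet's integral}
Up to a constant factor, the exterior Newtonian potential of the solid ellipsoid with
semi-axes $b_1,\dots,b_n$ is
\begin{equation*}
  \int_\lambda^\infty\Big(1-\sum_{j=1}^n\frac{x_j^2}{b_j^2+\tau}\Big)
  \frac{\ud\tau}{\prod_{j=1}^n(b_j^2+\tau)^{1/2}},
\end{equation*}
where $\lambda>0$ is the value of $\tau$ at which the bracket vanishes. Setting
$b=(h_1,\dots,h_{n-1},0)$ and $\tau=u^2$ gives a multiple of \eqref{Eqn_Tail}. To obtain
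an odd function of $s$, one would like to integrate over $[0,s]$ instead of $[s,\infty)$.
The term $x_n^2/u^2$ makes that integral diverge, and \eqref{Eqn_f} is its finite part,
computed by one integration by parts.

\subsection{Yan's function}
The function \eqref{Eqn_f} is the one constructed in \cite{Yan}. Indeed, let $\tilde f$ be
any function as in Theorem \ref{Thm_Main}. A linking loop generates
$H_1(\R^n\setminus E)$, so we may identify the two double covers, and we do so in the way
that matches the chosen branches at infinity. Then $(f-\tilde f)^2$ is single-valued and
subharmonic on $\R^n\setminus E$, and it tends to zero at $E$ and at infinity. It vanishes
by the maximum principle.

\subsection{Lawlor's necks}
Integration by parts, using \eqref{Eqn_rho}, gives
\begin{equation*}
  \rho(s)+s\sum\beta_i(s)=1+s\int_0^s\frac{1-\rho(u)}{u^2}\,\ud u .
\end{equation*}
Hence \eqref{Eqn_Grad} is, up to sign, the parametrization of the graph of $\ud f$ that
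Yan derives as a limit of Lawlor's necks; see \cite[Section 6]{Yan} and
\cite[Section 2.1]{LMZ}. His non-vanishing result therefore follows as well, without
taking the limit.

\begin{corollary}[{\cite[Section 6]{Yan}}]
The $1$-form $\ud f$ has no zeros on $\R^n\setminus E$.
\end{corollary}

\begin{proof}
We have $s\beta_i(s)\geq0$, with equality only at $s=0$. By \eqref{Eqn_Grad}, $\p_nf=0$
forces $t=0$. Then $s\neq0$ and $q(x,s)=1$, so $x_i\neq0$ for some $i<n$, and
$\p_if\neq0$.
\end{proof}

\begin{thebibliography}{Don25}

\bibitem[Dir46]{Dirichlet}
G.~Lejeune Dirichlet, \emph{Sur un moyen g\'en\'eral de v\'erifier l'expression du
potentiel relatif \`a une masse quelconque, homog\`ene ou h\'et\'erog\`ene},
J. Reine Angew. Math. \textbf{32} (1846), 80--84.

\bibitem[Don17]{DonAdiabatic}
S.~Donaldson, \emph{Adiabatic limits of co-associative Kovalev--Lefschetz fibrations},
in: Algebra, Geometry, and Physics in the 21st Century, Progr. Math. \textbf{324},
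Birkh\"auser, 2017.

\bibitem[Don21]{DonDeform}
S.~Donaldson, \emph{Deformations of multivalued harmonic functions},
Q. J. Math. \textbf{72} (2021), 199--235.

\bibitem[Don25]{DonTwistor}
S.~Donaldson, \emph{Twistor construction of some multivalued harmonic functions on
$\R^3$}, preprint, 2025.

\bibitem[EY23]{EY}
S.~Eberle and H.~Yu, \emph{Compact contact sets of sub-quadratic solutions to the thin
obstacle problem}, arXiv:2304.03939.

\bibitem[He23]{He}
S.~He, \emph{The branched deformations of the special Lagrangian submanifolds},
Geom. Funct. Anal. \textbf{33} (2023).

\bibitem[Her82]{Hertz}
H.~Hertz, \emph{Ueber die Ber\"uhrung fester elastischer K\"orper},
J. Reine Angew. Math. \textbf{92} (1882), 156--171.

\bibitem[Kel29]{Kellogg}
O.~D. Kellogg, \emph{Foundations of Potential Theory}, Springer, 1929, Chapter VII.

\bibitem[Law89]{Lawlor}
G.~Lawlor, \emph{The angle criterion}, Invent. Math. \textbf{95} (1989), 437--446.

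\bibitem[LMZ26]{LMZ}
Y.~Li, P.~Mashayekhi and Y.~Zhang, \emph{Characterisation of some multivalued harmonic
functions on $\R^n$}, arXiv:2608.15722.

\bibitem[Tau13]{Taubes}
C.~H. Taubes, \emph{$\mathrm{PSL}(2;\mathbb{C})$ connections on $3$-manifolds with $L^2$
bounds on curvature}, Camb. J. Math. \textbf{1} (2013), 239--397.

\bibitem[Yan25a]{Yan}
D.~Yan, \emph{A construction of non-degenerate $\Z_2$-harmonic functions on $\R^n$},
arXiv:2503.19286.

\bibitem[Yan25b]{YanGluing}
D.~Yan, \emph{On nondegenerate $\Z_2$-harmonic $1$-forms with shrinking branching sets},
arXiv:2510.07678.

\bibitem[Zho26]{Zhou}
Y.~Zhou, \emph{Constructions and rigidity of nondegenerate $\Z_2$ harmonic functions with
quadric branching sets}, arXiv:2608.14040.

\end{thebibliography}

\end{document}
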